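\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}
\usepackage[hidelinks]{hyperref}

\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\tA}{\tilde A}
\newcommand{\tB}{\tilde B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Discrete sumsets with no large summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griesmer proved that a sumset in a discrete abelian group, measured by an extreme invariant mean, is modeled without loss of measure by a sumset in the Bohr compactification. His theorem has content only when a summand has positive upper Banach density.

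We extend it to extreme finitely additive invariant measures of any total mass, finite or infinite. For such a measure, either every sum of two sets of positive measure has infinite measure, or the whole correspondence holds with a locally compact group in place of the Bohr compactification. Kneser's theorem for these measures follows.

We then remove extremality and commutativity. In an arbitrary group, suppose $AB$ is comparable in size to $A$ for some right invariant finitely additive measure, and to $B$ for some left invariant one. We show that $AB$ is modeled by a product set in a locally compact group, with no increase in either ratio.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{The Steinhaus lemma for finitely additive measures}

For subsets $A,B$ of a group, put $AB:=\{ab:a\in A,\ b\in B\}$, written $A+B$ in the abelian case. Throughout, $\Gamma$ is a discrete group of any cardinality.

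\subsection{The Steinhaus lemma and invariant means}
In a locally compact group, the product of two sets of positive Haar measure has nonempty interior \cite{WeilInt}. This is the Steinhaus lemma. Griesmer \cite[Theorem 1.5]{G1} found a precise analogue for invariant means on an abelian group $\Gamma$. Given an extreme invariant mean $\nu$, an invariant mean $m$, and $A,B\subseteq\Gamma$, he produces sets $\tA,\tB$ in the Bohr compactification $b\Gamma$ whose Haar measures satisfy
\[
\mu(\tA)\ge\nu(A),\qquad \mu(\tB)\ge m(B),\qquad \mu(\tA+\tB)\le\nu(A+B).
\]
Moreover, $A+B$ contains $\nu$-almost all of $V\cap\Gamma$ for each compact $V\subseteq\tA+\tB$.

Means have total mass $1$, so this is an analogue of the \emph{compact} case of the Steinhaus lemma. We prove the analogue of the general case.

\subsection{Invariant measures}
A \emph{measure} on $\Gamma$ is a finitely additive function $m:\cR_m\to[0,\infty)$, where $\cR_m$ is a ring of subsets of $\Gamma$. It is \emph{left invariant} if $\gamma E\in\cR_m$ and $m(\gamma E)=m(E)$ for all $\gamma\in\Gamma$ and $E\in\cR_m$. A nonzero left invariant measure $\nu$ is \emph{extreme} if every left invariant measure $m\le\nu$ on $\cR_\nu$ is a multiple of $\nu$. The right-handed notions are defined in the same way.

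We call $m$ \emph{total} if $\cR_m$ is closed under taking subsets. In that case
\[
m(S):=\sup\{m(E):E\subseteq S,\ E\in\cR_m\}\in[0,\infty]
\]
is finitely additive on all subsets of $\Gamma$, and we enlarge $\cR_m$ to contain every set of finite measure. This preserves invariance and extremality. Every finitely additive $m:\mathcal P(\Gamma)\to[0,\infty]$ restricts to a total measure on its sets of finite measure. The (extreme) invariant means are the (extreme) invariant total measures with $m(\Gamma)=1$. As in \cite{G1}, $S\subset_m S'$ means $m(S\setminus S')=0$.

\subsection{Locally compact models}
A \emph{model} of $\Gamma$ is a homomorphism $\tau:\Gamma\to G$ with dense image in a locally compact Hausdorff group. A set $S\subseteq\Gamma$ is \emph{bounded} if $\tau(S)$ is relatively compact.

\begin{definition}\label{def:over}
A total measure $m$ \emph{lies over} a left or right Haar measure $\mu$ on $G$ if
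\begin{align}
\label{eq:tight} m(E)&=\sup\{m(E'):E'\subseteq E,\ E'\in\cR_m\text{ bounded}\} &&(E\in\cR_m),\\
\label{eq:over} \int\phi\,d\mu&=\sup_{E\in\cR_m}\int_E\phi\circ\tau\,dm &&(0\le\phi\in C_c(G)).
\end{align}
\end{definition}

Invariant means lie over Haar probability measure on $b\Gamma$, and counting measure lies over itself. For an intermediate example, take $\Gamma=\mathbb Z^2$ and $\tau(p,q)=p-q\sqrt2\in\mathbb R$. For bounded $E$, let $m(E)$ be the limit of $|E\cap(\mathbb Z\times[1,n])|/n$ along a nonprincipal ultrafilter. Then $m$ is invariant and lies over Lebesgue measure, although every bounded set has upper Banach density zero.

\subsection{Main theorems}
Our first theorem removes the finiteness of the measure from Griesmer's theorem.

\begin{theorem}\label{th:Main}
Let $\nu$ be an extreme invariant total measure on an abelian group $\Gamma$. Exactly one of the following holds.
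\begin{enumerate}[label={\textup{(\alph*)}}]
\item $\nu(A+B)=\infty$ whenever $\nu(A)>0$ and $\nu(B)>0$.
\item $\nu$ lies over a Haar measure $\mu$ for some model $\tau:\Gamma\to G$.
\end{enumerate}
In case \textup{(b)} the model can be chosen, with $G=b\Gamma$ if $\nu(\Gamma)<\infty$, so that the following holds. Let $m$ be any invariant total measure lying over $\mu$, for instance $m=\nu$, and let $\nu(A),m(B)<\infty$. Then there are $\sigma$-compact sets $\tA,\tB\subseteq G$ with $\mu(\tA)\ge\nu(A)$, $\mu(\tB)\ge m(B)$, and
\begin{equation}\label{eq:Main}
\nu(A+B)\ \ge\sup_{F\subseteq B\text{ finite}}\nu(A+F)\ \ge\ \mu(\tA+\tB).
\end{equation}
In addition:
\begin{enumerate}
\item if $V\subseteq G$ is closed, then
\[\mu(\tA\cap V)\ge\nu(A\cap\tau^{-1}V),\qquad \mu(\tB\cap V)\ge m(B\cap\tau^{-1}V);\]
\item if $V$ is clopen, then in each inequality of \textup{(i)}, one side vanishes if and only if the other does;
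\item if $V\subseteq\tA+\tB$ is compact, then $\tau^{-1}V\subset_\nu A+B$;
\item for each $\varepsilon>0$ there are $A'\subseteq A$ and $B'\subseteq B$ with $\nu(A\setminus A')<\varepsilon$, $m(B\setminus B')<\varepsilon$, and $\nu(A'+B')\le\mu(\tA+\tB)+\varepsilon$.
\end{enumerate}
\end{theorem}

The case $\nu(\Gamma)=1$ contains \cite[Theorem 1.5]{G1}. The dichotomy shows that the correspondence holds for every extreme measure that has a model at all. Part (iv) shows that no lower bound which is stable under deleting sets of small measure can improve on (\ref{eq:Main}). Theorem \ref{th:MainGeneral} below allows nonabelian groups and non-invariant $m$.

The second theorem assumes neither commutativity, amenability, nor extremality. The two measures may be unrelated, and they need not be total.

\begin{theorem}\label{th:AllGroups}
Let $\Gamma$ be any group, $\rho$ a right invariant measure on $\Gamma$, and $\lambda$ a left invariant measure on $\Gamma$. Suppose that
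\[
A,C\in\cR_\rho,\qquad B,C\in\cR_\lambda,\qquad \rho(A)>0,\qquad\lambda(B)>0,\qquad AB\subseteq C.
\]
Then there are a subgroup $\Lambda\le\Gamma$, a model $\tau:\Lambda\to G$, and relatively compact, $\sigma$-compact sets $\tA,\tB\subseteq G$ of positive Haar measure such that
\begin{equation}\label{eq:Ratios}
\frac{\mu_r(\tA\tB)}{\mu_r(\tA)}\le\frac{\rho(C)}{\rho(A)},\qquad
\frac{\mu_l(\tA\tB)}{\mu_l(\tB)}\le\frac{\lambda(C)}{\lambda(B)},
\end{equation}
where $\mu_r,\mu_l$ are right and left Haar measures on $G$. In addition:
\begin{enumerate}
\item $A\subseteq FW$ and $B\subseteq WF$ for some finite $F\subseteq\Gamma$ and bounded $W\subseteq\Lambda$;
\item there are $x,y\in\Gamma$ such that, for every finite $D\subseteq\tau^{-1}(\tA\tB)$, some $s,t\in\Lambda$ satisfy $sD\cup Dt\subseteq x^{-1}ABy^{-1}$.
\end{enumerate}
If $\Gamma$ is abelian, one can take $\Lambda=\Gamma$.
\end{theorem}

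Since $\tA\tB$ has nonempty interior, (ii) is a Steinhaus lemma for $AB$. When $\Gamma$ is abelian and $G$ is compact, it implies that $A+B$ is piecewise Bohr \cite[\S12]{G1}.

\begin{remark}
The passage to a subgroup is necessary. Let $\Gamma$ be free on $a,b$, let $A=B=C=H:=\langle a\rangle$, and let $\rho$ and $\lambda$ count right and left cosets of $H$. By (ii), a conjugate of $H$ contains the preimage of an identity neighborhood, so finitely many of its cosets cover any bounded set. If $\Lambda=\Gamma$, then $HbH$ is bounded by (i). This is impossible, since $HbH$ has quadratic growth.
\end{remark}

\subsection{Relation to earlier work}
Jin \cite{Jin} showed that the sum of two sets of integers of positive upper Banach density is piecewise syndetic, and Bergelson, Furstenberg, and Weiss \cite{BFW} showed that it is piecewise Bohr. Countable nonabelian groups are treated in \cite{BBF} and \cite{BF}. These articles, like \cite{G1} and its sequel \cite{G2}, concern measures of finite total mass, and the models that appear in them are compact.

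Locally compact models are familiar from the theory of approximate groups. Hrushovski \cite{Hr} constructed them for approximate subgroups carrying a definable invariant measure. Massicot and Wagner \cite{MW}, building on \cite{Sanders} and \cite{CS}, treated definably amenable approximate subgroups. These results describe a set up to commensurability. The usual passage from a small product set to an approximate group \cite{Tao} uses Fubini's theorem and loses a power of the doubling constant. For ultraproducts of compact groups, where Fubini's theorem is available, doubling constants have been transferred to models in \cite{JTZ}. Theorem \ref{th:AllGroups} starts from a single product set and arbitrary finitely additive measures, and loses nothing in (\ref{eq:Ratios}). It gives no bound on $|F|$.

From \cite{G1} we take the overall plan: average translates weakly in $L^2(\nu)$, use extremality to identify the structured part of that space, and pass to points of density. The new difficulty is that $G$ is not given in advance, and that characters do not belong to $L^2(\nu)$ when $\nu$ is infinite. We construct $G$ in \S\ref{sec:Compact}, using compact operators in the manner of Koopman--von Neumann and a completion in the manner of Weil's converse to Haar's theorem \cite{WeilInt}. In \S\ref{sec:Ergodicity}, an argument like that of Mackey's imprimitivity theorem replaces the expansion in characters.

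\subsection{Small sumsets}
We give two applications. Both use Lemma \ref{lem:Extreme}, a form of the Krein--Milman theorem.

Kneser's theorem \cite[Satz 1]{Kneser} concerns nonempty $\sigma$-compact subsets $X,Y$ of a locally compact abelian group. It says that if $\mu(X+Y)<\mu(X)+\mu(Y)$, then the stabilizer $H$ of $X+Y$ is compact and open, and $\mu(X+Y)=\mu(X+H)+\mu(Y+H)-\mu(H)$. The next corollary contains its version for finite sets, as well as the corresponding identity for extreme invariant means proved in \cite[\S2]{G2}.

\begin{corollary}\label{cor:Kneser}
Let $m$ be an invariant total measure on an abelian group $\Gamma$, and let $A,B$ be nonempty sets with $m(A+B)<m(A)+m(B)$. Then some extreme invariant total measure $\nu$ satisfies $\nu(A+B)<\nu(A)+\nu(B)$. For every such $\nu$ there is a subgroup $H\le\Gamma$ with $0<\nu(H)<\infty$ and
\[
\nu(A+B)=\nu(A+B+H)=\nu(A+H)+\nu(B+H)-\nu(H).
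\]
\end{corollary}

\begin{proof}
Since $A+B$ contains translates of $A$ and $B$, the strict inequality forces all three sets to have finite positive measure. Lemma \ref{lem:Extreme}, with $C=A+B$ and $f=1_A+1_B$, provides $\nu$.

Apply Theorem \ref{th:Main} with both measures equal to $\nu$. Then $\mu(\tA+\tB)<\mu(\tA)+\mu(\tB)$, so the stabilizer $\tilde H$ of $\tA+\tB$ is compact and open. Put $H=\tau^{-1}\tilde H$ and rescale so that $\nu(H)=\mu(\tilde H)=1$. Let $X,Y$ be the images of $\tA,\tB$ in $G/\tilde H=\Gamma/H$. These sets are finite, $X+Y$ has trivial stabilizer, and $|X+Y|=|X|+|Y|-1$. By (i), $A$ and $B$ are null outside the cosets in $X$ and $Y$, respectively. By (iii), $A+B$ contains almost all of each coset in $X+Y$. In particular $\nu(A)+\nu(B)>|X|+|Y|-1$, so $A$ meets every coset in $X$ and $B$ meets every coset in $Y$.

Suppose $B$ meets a coset $y\notin Y$. Kneser's theorem for $X$ and $Y\cup\{y\}$ rules out $X+y\subseteq X+Y$, so $x+y\notin X+Y$ for some $x\in X$. If $\alpha$ is the measure of $A$ in the coset $x$, then
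\[
\nu(A+B)\ge|X|+|Y|-1+\alpha\ge\nu(A)+\nu(B),
\]
a contradiction. Thus the image of $B$ in $\Gamma/H$ is $Y$. Likewise the image of $A$ is $X$, and the identities follow.
\end{proof}

\begin{corollary}\label{cor:Sparse}
If $A\subseteq\mathbb N$ is infinite and has upper Banach density zero, then $|(A+A)\cap[1,n]|\,/\,|A\cap[1,n]|\to\infty$.
\end{corollary}

\begin{proof}
Suppose the ratio is bounded along $n_k\to\infty$. An ultrafilter limit of $|E\cap[-n_k,n_k]|/|A\cap[1,n_k]|$ defines a total measure $m$, which is invariant because the denominators tend to infinity. We have $m(A)=1$ and $m(A+A)<\infty$. Lemma \ref{lem:Extreme} gives an extreme $\nu$ with $\nu(A)>0$ and $\nu(A+A)=1$, so case (b) of Theorem \ref{th:Main} holds. A locally compact group with a dense cyclic subgroup is compact or isomorphic to $\mathbb Z$ \cite[\S2.3]{Rudin}. Hence $\nu$ is a multiple of an invariant mean or of counting measure. Both contradict the hypotheses on $A$.
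\end{proof}

The same construction with $C=A$ in Lemma \ref{lem:Extreme} gives an extreme measure with $\nu(A)=1$. By the last argument it has no model, so case (a) of Theorem \ref{th:Main} does occur.

\section{Harmonic analysis with finitely additive measures}

Here we state the main lemmas and deduce Theorem \ref{th:Main}. The group $\Gamma$ is arbitrary, and all representations are unitary.

\subsection{Ample measures}
A \emph{simple function} for $m$ is a linear combination of indicators of members of $\cR_m$. A bounded function $f$ is \emph{measurable} if $f1_E$ is a uniform limit of simple functions for each $E\in\cR_m$; then $\int_Ef\,dm$ is defined. Let $L^2(m)$ be the Hilbert space completion of the simple functions modulo null functions. If $m$ is left invariant, then $U_\gamma1_E:=1_{\gamma E}$ defines a representation $U$ on $L^2(m)$.

We call $m$ \emph{ample} if every matrix coefficient $\gamma\mapsto\langle\pi(\gamma)u,v\rangle$ of every representation $\pi$ is measurable. This is a property of $\cR_m$ alone, and total measures have it. The next lemma, proved in \S\ref{sec:Extend}, is needed only for measures that are not total.

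\begin{lemma}\label{lem:Extend}
Every left invariant measure extends to an ample left invariant measure.
\end{lemma}

Let $m$ be ample and $E\in\cR_m$. A representation of a subgroup $\Lambda$ is contained in the restriction of its induced representation, and its matrix coefficients, extended by zero, are matrix coefficients of $\Gamma$. In particular $E\cap x\Lambda y\in\cR_m$ for all $x,y\in\Gamma$.

If $\tau:\Gamma\to G$ is a model and $\phi\in C_0(G)$, then $\phi\circ\tau$ is measurable, because the matrix coefficients of the regular representation of $G$ are dense in $C_0(G)$. We therefore use Definition \ref{def:over} for ample measures too. Taking $\phi$ to be a Urysohn function shows that, for compact $K\subseteq G$ and any neighborhood $V$ of $K$,
\begin{equation}\label{eq:Sep}
E\cap\tau^{-1}K\subseteq E'\subseteq E\cap\tau^{-1}V\quad\text{for some }E'\in\cR_m.
\end{equation}

Write $\check m(E):=m(E^{-1})$. This operation, which we call \emph{inversion}, exchanges left and right in all of our definitions and preserves ampleness.

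\subsection{Bohr models and balanced pairs}
For a representation $\pi$ on $\cH$ and $S\subseteq\Gamma$, define the closed subspace
\[
\cK_\pi(S):=\{v\in\cH:\pi(S)v\text{ is totally bounded}\}.
\]
We omit $\pi$ when it is understood. Given a model $\tau$, let $\cH_\tau$ consist of those $v$ for which $\pi(\gamma)v\to v$ as $\tau(\gamma)\to e$. This is a closed invariant subspace, and on it $\pi=\bar\pi\circ\tau$ for a strongly continuous representation $\bar\pi$ of $G$. Hence $\cH_\tau\subseteq\cK(S)$ for bounded $S$.

\begin{definition}
We call $\tau$ a \emph{Bohr model for $S$} if $S$ is bounded and $\cH_\tau=\cK_\pi(S)$ for every $\pi$.
\end{definition}

Such a $\tau$ is also a Bohr model for every bounded superset of $S$. The Bohr compactification is a Bohr model for $S=\Gamma$, since the strong closure of $\pi(\Gamma)$ on $\cK(\Gamma)$ is a compact group.

\begin{definition}
Let $\rho$ and $\lambda$ be ample measures, right and left invariant respectively. A pair $(A,B)$ is \emph{balanced} for $(\rho,\lambda)$ if it satisfies the hypotheses of Theorem \ref{th:AllGroups} for some $C$.
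\end{definition}

In that case $(B^{-1},A^{-1})$ is balanced for $(\check\lambda,\check\rho)$. The next two lemmas are proved in \S\ref{sec:Compact}.

\begin{lemma}\label{lem:Split}
Let $(A,B)$ be balanced for $(\rho,\lambda)$, and let $\pi$ be a representation. Then
\begin{enumerate}
\item $\cK_\pi(A)=\cK_\pi(B^{-1})$;
\item $\int_A|\langle\pi(a)v,u\rangle|^2\,d\rho(a)=0$ for all $v\perp\cK_\pi(A)$ and all $u$;
\item in $L^2(\lambda)$, the vector $1_B$ is not orthogonal to $\cK_U(A)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:Model}
Let $(A,B)$ be balanced for $(\rho,\lambda)$. There are a subgroup $\Lambda$, equal to $\Gamma$ if $\Gamma$ is abelian, and a model $\tau:\Lambda\to G$ such that
\begin{enumerate}
\item $A\subseteq FW$ and $B\subseteq WF$ for some finite $F\subseteq\Gamma$ and bounded $W\subseteq\Lambda$;
\item $\lambda(\gamma B\cap B)=\rho(A\gamma\cap A)=0$ for all $\gamma\notin\Lambda$;
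\item if $\rho(A\cap x\Lambda)>0$, then $\tau$ is a Bohr model for $x^{-1}A\cap\Lambda$.
\end{enumerate}
\end{lemma}

\subsection{Densities}
Fix a model $\tau:\Gamma\to G$, and let an ample measure $m$ lie over $\mu$. For $E\in\cR_m$, the functional $\phi\mapsto\int_E\phi\circ\tau\,dm$ is a finite Radon measure dominated by $\mu$. So there is a Borel function $f_E^m:G\to[0,1]$, vanishing outside a $\sigma$-compact subset of $\overline{\tau(E)}$, with
\begin{equation}\label{eq:Density}
\int_E\phi\circ\tau\,dm=\int\phi f_E^m\,d\mu\qquad(\phi\in C_0(G)).
\end{equation}
By (\ref{eq:tight}), $\int f_E^m\,d\mu=m(E)$. For means, $f_E^m$ is the Besicovitch--Radon--Nikodym density of \cite{G1}.

Suppose an ample left invariant measure $\nu$ lies over a left Haar measure $\mu$. For $\phi\in C_c(G)$, (\ref{eq:over}) shows that the net $(1_E\cdot\phi\circ\tau)_{E\in\cR_\nu}$ converges in $L^2(\nu)$. Its limit $J\phi$ defines an isometry $J:L^2(\mu)\to L^2(\nu)$. Writing $L_g\phi(x)=\phi(g^{-1}x)$, we have
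\begin{equation}\label{eq:J}
U_\gamma J=JL_{\tau(\gamma)},\qquad J^*1_E=f_E^\nu.
\end{equation}
In particular the range of $J$ lies in $L^2(\nu)_\tau$. We prove the following in \S\ref{sec:Ergodicity}.

\begin{lemma}\label{lem:Ergodic}
Let $\nu$ be an ample extreme left invariant measure. Then $\nu$ lies over a left Haar measure on $G$ if and only if $1_B\not\perp L^2(\nu)_\tau$ for some bounded $B\in\cR_\nu$. In that case the range of $J$ is all of $L^2(\nu)_\tau$.
\end{lemma}

\subsection{FS-measures and product sets}
Let $\eta$ be an ample measure, not necessarily invariant, lying over a left or right Haar measure on $G$. For $A\in\cR_\eta$, consider the condition
\begin{equation}\label{eq:FS}
\int_A|\langle\pi(\gamma)v,u\rangle|^2\,d\eta(\gamma)=0\quad\text{for all $\pi$, all $v\perp\cH_\tau$, and all $u$.}
\end{equation}
We call $\eta$ an \emph{FS-measure} if (\ref{eq:FS}) holds for every $A\in\cR_\eta$. Only vectors $u\perp\cH_\tau$ matter here, so inversion preserves FS-measures. When $\Gamma$ is abelian and $G=b\Gamma$, the space $\cH_\tau$ is the closed span of the eigenvectors. The FS-means of \cite{G1} are therefore FS-measures, by \cite[Lemma 3.5]{G1}.

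\begin{lemma}\label{lem:InvFS}
If $\tau$ is a Bohr model for some set, then every left or right invariant total measure $\eta$ lying over a Haar measure is an FS-measure.
\end{lemma}

\begin{proof}
By inversion we may assume $\eta$ is right invariant. Let $A=\tau^{-1}K$, with $K$ compact and so large that $\eta(A)>0$ and $\tau$ is a Bohr model for $A$. Bounded sets have finite measure, so $(A,A^{-1})$ is balanced for $(\eta,\check\eta)$. Lemma \ref{lem:Split}(ii) gives (\ref{eq:FS}) for $A$, and (\ref{eq:tight}) extends it to all of $\cR_\eta$.
\end{proof}

For Borel sets $S,T$ contained in a $\sigma$-compact subset of $G$, put
\[
O(S,T):=\{x\in G:S\cap xT^{-1}\text{ is not Haar null}\}.
\]
Note that $O(T^{-1},S^{-1})=O(S,T)^{-1}$. The next two lemmas are proved in \S\ref{sec:Level}.

\begin{lemma}\label{lem:Level}
The set $O(S,T)$ is open. There are $\sigma$-compact sets $\tA\subseteq S$ and $\tB\subseteq T$, with $S\setminus\tA$ and $T\setminus\tB$ null, such that $\tA\tB\subseteq O(S,T)$.
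\end{lemma}

\begin{lemma}\label{lem:Main}
Let $\nu$ be an ample extreme left invariant measure lying over a left Haar measure $\mu$, and let $\eta$ be an ample measure lying over a left or right Haar measure $\mu'$. Let $A\in\cR_\eta$ satisfy \textup{(\ref{eq:FS})}, let $B\in\cR_\nu$, and put $O=O(\{f_A^\eta>0\},\{f_B^\nu>0\})$. With $F$ ranging over the finite subsets of $A$:
\begin{enumerate}
\item $\inf_F\int_{E\setminus FB}\phi\circ\tau\,d\nu=0$ whenever $E\in\cR_\nu$ and $0\le\phi\in C_c(G)$ is supported in $O$;
\item $\sup_F\nu(FB)\ge\mu(O)$;
\item for every finite $D\subseteq\tau^{-1}O$ there is a $t\in\Gamma$ with $Dt\subseteq AB$.
\end{enumerate}
\end{lemma}

These lemmas give the following theorem, which contains \cite[Theorem 3.17]{G1}. The extreme measure is now attached to the right-hand factor.

\begin{theorem}\label{th:MainGeneral}
Let $\tau:\Gamma\to G$ be a model of any group. Let $\nu$ be an extreme left invariant total measure lying over a left Haar measure $\mu$, and let $\eta$ be a total FS-measure lying over $\mu'$. If $\eta(A),\nu(B)<\infty$, then there are $\sigma$-compact $\tA,\tB\subseteq G$ with
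\[
\mu'(\tA)\ge\eta(A),\qquad\mu(\tB)\ge\nu(B),\qquad\sup_{F\subseteq A\text{ finite}}\nu(FB)\ge\mu(\tA\tB).
\]
In addition:
\begin{enumerate}
\item $\mu'(\tA\cap V)\ge\eta(A\cap\tau^{-1}V)$ and $\mu(\tB\cap V)\ge\nu(B\cap\tau^{-1}V)$ for closed $V$;
\item for clopen $V$, the two sides of each inequality in \textup{(i)} vanish together;
\item $\tau^{-1}V\subset_\nu AB$ for compact $V\subseteq\tA\tB$;
\item for each $\varepsilon>0$ there are $A'\subseteq A$ and $B'\subseteq B$ with $\eta(A\setminus A')<\varepsilon$, $\nu(B\setminus B')<\varepsilon$, and $\nu(A'B')\le\mu(\tA\tB)+\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Obtain $\tA,\tB$ by applying Lemma \ref{lem:Level} to $\{f_A^\eta>0\}$ and $\{f_B^\nu>0\}$. The displayed inequalities follow from $f_A^\eta,f_B^\nu\le1$ and Lemma \ref{lem:Main}(ii).

For compact $V$, taking the infimum over $\phi\ge1_V$ in (\ref{eq:over}) and (\ref{eq:Density}) gives $\nu(\tau^{-1}V)\le\mu(V)$ and
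\begin{equation}\label{eq:Closed}
\nu(B\cap\tau^{-1}V)\le\int_Vf_B^\nu\,d\mu.
\end{equation}
By (\ref{eq:tight}), inequality (\ref{eq:Closed}) extends to closed $V$. For clopen $V$ it is an equality, as we see by adding the inequalities for $V$ and its complement. The same holds for $A$ and $\eta$, which proves (i) and (ii).

For (iii), apply Lemma \ref{lem:Main}(i) with $E=\tau^{-1}V$ and $\phi\ge1_V$.

For (iv), choose compact $K_1\subseteq\tA$ and $K_2\subseteq\tB$ outside which $f_A^\eta$ and $f_B^\nu$, respectively, have integral less than $\varepsilon$. Choose a compact neighborhood $V$ of $K_1K_2$ with $\mu(V)\le\mu(K_1K_2)+\varepsilon$, and open sets $V_i\supseteq K_i$ with $V_1V_2\subseteq V$. Put $A'=A\cap\tau^{-1}V_1$ and $B'=B\cap\tau^{-1}V_2$. Then $\nu(A'B')\le\mu(V)$, and (\ref{eq:Closed}) and its analogue for $A$ bound the deleted sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Main}]
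If (b) holds, then (a) fails for $A=B=\tau^{-1}K$, where $K$ is a compact neighborhood of $0$. If (a) fails, there is a pair $(A_0,B_0)$ balanced for $(\nu,\nu)$. Lemma \ref{lem:Model} gives a Bohr model $\tau:\Gamma\to G$ for $A_0$ in which $B_0$ is bounded. By Lemmas \ref{lem:Split}(iii) and \ref{lem:Ergodic}, $\nu$ lies over a Haar measure on $G$, so (b) holds. If $\nu(\Gamma)<\infty$, use the Bohr model $b\Gamma$ instead.

In either case $m$ is an FS-measure by Lemma \ref{lem:InvFS}. Theorem \ref{th:MainGeneral}, with the names of $A$ and $B$ exchanged, gives the remaining assertions.
\end{proof}

\section{Arbitrary groups, proof of Theorem \ref{th:AllGroups}}

By Lemma \ref{lem:Extend} and inversion we may assume that $\rho$ and $\lambda$ are ample, so that $(A,B)$ is balanced. Take $\Lambda$ and $\tau$ from Lemma \ref{lem:Model}. This gives part (i) of the theorem.

\subsection{Choosing cosets}
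Let $x_i\Lambda$ be the finitely many left cosets meeting $A$, and $\Lambda y_j$ the finitely many right cosets meeting $B$. Put
\[
A_i=x_i^{-1}A\cap\Lambda,\qquad B_j=By_j^{-1}\cap\Lambda,\qquad C_{ij}=x_i^{-1}Cy_j^{-1}\cap\Lambda.
\]
Then $A_i$ and $B_j$ are bounded, and $A_iB_j\subseteq C_{ij}$. On the ring $\{E\subseteq\Lambda:Ey_j\in\cR_\lambda\}$ define
\[
\lambda_j(E):=\sup_{F\subseteq\Lambda\text{ finite}}\lambda(Ey_j\cap FB).
\]
This is an ample left invariant measure on $\Lambda$, and $\sum_j\lambda_j(B_j)=\lambda(B)$. For fixed $F$,
\[
\lambda(C_{ij}y_j\cap FB)=\lambda(C\cap x_i\Lambda y_j\cap x_iFB).
\]
The sets on the right are disjoint for equal $i$ and distinct $j$. For distinct $i$ their intersections are null, by Lemma \ref{lem:Model}(ii). Hence $\sum_{i,j}\lambda_j(C_{ij})\le\lambda(C)$. We may therefore fix $j$ with $\lambda_j(B_j)>0$ and
\[
\lambda_j(C_{ij})/\lambda_j(B_j)\le\lambda(C)/\lambda(B)\quad\text{for every }i.
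\]
Symmetrically, put $\rho_i(E):=\sup_F\rho(x_iE\cap AF)$. We may fix $i$ with $\rho_i(A_i)=\rho(A\cap x_i\Lambda)>0$ and $\rho_i(C_{ij})/\rho_i(A_i)\le\rho(C)/\rho(A)$.

Lemma \ref{lem:Extreme} and its inverted form now give ample extreme measures $\lambda',\rho'$ on $\Lambda$, left and right invariant respectively, with
\begin{equation}\label{eq:Primed}
\lambda'(C_{ij})=\rho'(C_{ij})=1,\qquad\lambda'(B_j)\ge\frac{\lambda(B)}{\lambda(C)},\qquad\rho'(A_i)\ge\frac{\rho(A)}{\rho(C)}.
\end{equation}

\subsection{Passing to the model}
The pair $(A_i,B_j)$ is balanced for $(\rho',\lambda')$. By Lemma \ref{lem:Model}(iii), $\tau$ is a Bohr model for $A_i$, and by Lemma \ref{lem:Split}(i) it is also one for $B_j^{-1}$. Lemmas \ref{lem:Split}(iii) and \ref{lem:Ergodic} show that $\lambda'$ lies over a left Haar measure $\mu_l$. By inversion, $\rho'$ lies over a right Haar measure $\mu_r$. By Lemma \ref{lem:Split}(ii), condition (\ref{eq:FS}) holds for $A_i$ with $\rho'$, and for $B_j^{-1}$ with $\check\lambda'$.

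Let $S=\{f_{A_i}^{\rho'}>0\}$ and $T=\{f_{B_j}^{\lambda'}>0\}$, which are relatively compact. Take $\tA,\tB$ from Lemma \ref{lem:Level}, and put $O=O(S,T)\supseteq\tA\tB$. Then $\mu_r(\tA)\ge\rho'(A_i)$ and $\mu_l(\tB)\ge\lambda'(B_j)$.

Apply Lemma \ref{lem:Main} in $\Lambda$ to $(A_i,B_j)$ and to $(B_j^{-1},A_i^{-1})$. Part (ii) gives $\mu_l(O)\le1$ and $\mu_r(O)\le1$, which with (\ref{eq:Primed}) proves (\ref{eq:Ratios}). Part (iii) shows that every finite subset of $\tau^{-1}O$ has a right translate and a left translate in $A_iB_j\subseteq x_i^{-1}ABy_j^{-1}$. This completes the proof. \qed

\section{Compact vectors and the construction of the model}\label{sec:Compact}

\begin{proof}[Proof of Lemma \ref{lem:Split}]
Define closed subspaces
\begin{align*}
\cN&:=\Bigl\{v:\int_A|\langle\pi(a)v,u\rangle|^2\,d\rho(a)=0\text{ for all }u\Bigr\},\\
\cN'&:=\Bigl\{v:\int_B|\langle\pi(b^{-1})v,u\rangle|^2\,d\lambda(b)=0\text{ for all }u\Bigr\}.
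\end{align*}
We will show that
\begin{equation}\label{eq:Chain}
(\cN')^\perp\subseteq\cK(A)\subseteq\cN^\perp.
\end{equation}
Inversion then gives $\cN^\perp\subseteq\cK(B^{-1})\subseteq(\cN')^\perp$. So all four spaces coincide, which proves (i) and (ii). Part (iii) follows from (ii), because $\langle U_a1_B,1_C\rangle=\lambda(B)>0$ for every $a\in A$.

For the first inclusion in (\ref{eq:Chain}), fix $u$. For $E\in\cR_\lambda$ let $\Theta_E$ be the positive operator with
\[
\langle\Theta_Ez,z\rangle=\int_E|\langle z,\pi(\gamma)u\rangle|^2\,d\lambda(\gamma).
\]
Bessel's inequality, applied to finite orthonormal sets, bounds its trace by $\lambda(E)\|u\|^2$. So $\Theta_E$ is compact. For $a\in A$, left invariance gives
\[
\pi(a)\Theta_B\pi(a)^{-1}=\Theta_{aB}\le\Theta_C.
\]
If $v$ is a unit eigenvector of $\Theta_B$ with eigenvalue $c>0$, it follows that
\[
c\,|\langle\pi(a)v,z\rangle|^2\le\langle\Theta_Cz,z\rangle\qquad(a\in A,\ z\in\cH).
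\]
Thus $\pi(A)v$ lies within $\varepsilon$ of the span of the eigenvectors of $\Theta_C$ with eigenvalue greater than $c\varepsilon^2$. This span is finite dimensional, so $v\in\cK(A)$. Now $\cN'$ is the intersection of the kernels of the operators $\Theta_B$ as $u$ varies. Hence such eigenvectors $v$ span a dense subspace of $(\cN')^\perp$, and the first inclusion follows.

For the second, let $v\in\cK(A)$ and $z\in\cN$, and let $u_1,\dots,u_n$ be an $\varepsilon$-net for $\pi(A)v$. For every $a\in A$,
\[
|\langle z,v\rangle|=|\langle\pi(a)z,\pi(a)v\rangle|\le\varepsilon\|z\|+\sum_{k=1}^n|\langle\pi(a)z,u_k\rangle|.
\]
Each term of the sum has integral zero over $A$, by Cauchy--Schwarz. Since $\rho(A)>0$, we get $|\langle z,v\rangle|\le\varepsilon\|z\|$, and so $z\perp v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Model}]
Let
\[
\Lambda:=\{\gamma\in\Gamma:\pi(\gamma)\cK_\pi(A)=\cK_\pi(A)\text{ for every }\pi\}.
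\]
This is a subgroup, and it is all of $\Gamma$ when $\Gamma$ is abelian.

Suppose $B'=\gamma B\cap B$ has positive measure. Then $(A,B')$ and $(A\gamma^{-1},B')$ are both balanced, so Lemma \ref{lem:Split}(i) gives
\[
\cK(A)=\cK(B'^{-1})=\cK(A\gamma^{-1})=\pi(\gamma)\cK(A).
\]
Thus $\gamma\in\Lambda$. The inverted pair defines the same subgroup $\Lambda$, so (ii) follows.

\begin{claim}
Let $w\in L^2(\lambda)$, $\delta>0$, and $D=\{\gamma:|\langle U_\gamma1_B,w\rangle|\ge\delta\}$. Then $\cK_\pi(A)\subseteq\cK_\pi(D)$ for every $\pi$.
\end{claim}

To prove the claim, let $v\in\cK(A)=\cK(B^{-1})$ and $\varepsilon>0$. The functions $b\mapsto\|\pi(b^{-1})v-u\|^2$ are measurable. Letting $u$ run through a fine finite net for $\pi(B^{-1})v$, we can therefore partition $B$ into $B_1,\dots,B_n\in\cR_\lambda$ so that each $\pi(B_k^{-1})v$ has diameter at most $\varepsilon$.

Suppose $\gamma_1,\dots,\gamma_N\in D$ and the vectors $\pi(\gamma_p)v$ are at mutual distances greater than $\varepsilon$. If $\gamma_pb=\gamma_qb'$ with $b,b'\in B_k$, then
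\[
\|\pi(\gamma_p)v-\pi(\gamma_q)v\|=\|\pi(b^{-1})v-\pi(b'^{-1})v\|\le\varepsilon,
\]
so $p=q$. Hence no point lies in more than $n$ of the sets $\gamma_pB$. For suitable scalars $\theta_p$ of modulus $1$,
\[
N\delta\le\Bigl\langle\sum_p\theta_p1_{\gamma_pB},w\Bigr\rangle\le\|w\|\sqrt{nN\lambda(B)}.
\]
This bounds $N$, and the claim follows.

Now let $w$ be the projection of $1_B$ onto $\cK_U(A)$. By Lemma \ref{lem:Split}(iii), $\langle1_B,w\rangle=\|w\|^2>0$. Define the symmetric set
\[
W:=\Bigl\{\gamma\in\Gamma:\|U_\gamma w-w\|<\frac{\|w\|^2}{4\|1_B\|}\Bigr\}.
\]
Since $w\in\cK_U(A)=\cK_U(B^{-1})$, there is a finite $F$ with $A\subseteq FW$ and $B\subseteq WF$. For $\gamma\in W^2$ we have $|\langle U_\gamma1_B,w\rangle|\ge\|w\|^2/2$, so the claim gives
\begin{equation}\label{eq:W}
\cK_\pi(A)\subseteq\cK_\pi(W^2)\quad\text{for every }\pi.
\end{equation}
If $\gamma\in W$ and $v\in\cK(A)$, then $\pi(A)\pi(\gamma)v\subseteq\pi(FW^2)v$ is totally bounded. Thus $\pi(\gamma)\cK(A)\subseteq\cK(A)$. As $W$ is symmetric, $W\subseteq\Lambda$.

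Give $\Lambda$ the group topology whose basic identity neighborhoods are
\[
\{\gamma\in\Lambda:\|\pi(\gamma)v-v\|<\varepsilon\},
\]
where $\pi$ is a representation of $\Gamma$, $v\in\cK_\pi(A)$, and $\varepsilon>0$. These sets form a filter base, by taking direct sums, and conjugation permutes them, by the definition of $\Lambda$. The set $W$ is one of them, and by (\ref{eq:W}) it is covered by finitely many left translates of any other. A Hausdorff topological group with a totally bounded identity neighborhood is a dense subgroup of a locally compact group \cite{WeilUnif}. Applying this to the Hausdorff quotient of $\Lambda$, we obtain a model $\tau:\Lambda\to G$ which induces our topology and in which $W$ is bounded. This proves (i).

For (iii), put $A'=x^{-1}A\cap\Lambda$, which is bounded by (i). Every representation of $\Lambda$ is contained in the restriction of a representation $\pi$ of $\Gamma$, so it suffices to consider such restrictions. The pair $(xA',B)$ is balanced, so
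\[
\cK(A)\subseteq\cH_\tau\subseteq\cK(A')=\cK(xA')=\cK(B^{-1})=\cK(A).\qedhere
\]
\end{proof}

\section{Ergodicity, proof of Lemma \ref{lem:Ergodic}}\label{sec:Ergodicity}

Write $\cH=L^2(\nu)$, and let $P$ be the projection onto $\cH_\tau$. If $\nu$ lies over a left Haar measure, then some bounded $B$ has $\nu(B)>0$. For this set $J^*1_B=f_B^\nu\ne0$, and so $P1_B\ne0$.

Assume from now on that $P1_B\ne0$ for some bounded $B\in\cR_\nu$. The right-hand side of (\ref{eq:tight}) defines a left invariant measure which is at most $\nu$ and agrees with $\nu$ on $B$. By extremality it equals $\nu$. So (\ref{eq:tight}) holds, and indicators of bounded sets span a dense subspace of $\cH$.

For $g\in G$ put $Q_g:=\bar U_gP$. The map $g\mapsto Q_g$ is strongly continuous, $Q_g^*=Q_{g^{-1}}$, and $U_\gamma Q_g=Q_{\tau(\gamma)g}$.

\subsection{Positivity and covariance}
Let $\mathcal C\subseteq\cH$ be the closure of the set of $[0,1]$-valued simple functions. Composition with the nearest point retraction $\mathbb C\to[0,1]$ extends to a $1$-Lipschitz retraction $r:\cH\to\mathcal C$. It commutes with $U$, so it preserves $\cH_\tau$. For $f\in\mathcal C$ we have $\|r(Pf)-f\|\le\|Pf-f\|$, which forces $Pf=r(Pf)\in\mathcal C$. Since $Q_gf$ is a limit of translates of $Pf$, it also lies in $\mathcal C$. Thus
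\begin{equation}\label{eq:Positive}
0\le\langle Q_gf,1_E\rangle\le\nu(E)\qquad(f\in\mathcal C,\ E\in\cR_\nu).
\end{equation}

For $\phi\in C_c(G)$ let $M_\phi$ be multiplication by $\phi\circ\tau$. We have $U_\gamma M_\phi=M_{L_{\tau(\gamma)}\phi}U_\gamma$, and $g\mapsto L_g\phi$ is continuous in the uniform norm. Hence $M_\phi$ and its adjoint preserve $\cH_\tau$. So $M_\phi$ commutes with $P$, and
\begin{equation}\label{eq:Covariant}
Q_gM_\phi=M_{L_g\phi}Q_g.
\end{equation}

\subsection{Averaging over $G$}
Fix a left Haar measure, written $dg$ or $|\cdot|$. Let $f=M_\phi1_D$, where $D\in\cR_\nu$ is bounded and $\phi:G\to[0,1]$ is continuous with compact support $K$. By (\ref{eq:Covariant}), $\langle Q_gf,1_E\rangle=0$ unless $g\in\tau(E)K^{-1}$. For bounded $E\in\cR_\nu$ we may therefore define
\[
I_f(E):=\int_G\langle Q_gf,1_E\rangle\,dg.
\]
This is nonnegative, finitely additive, and left invariant.

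Fix a compact identity neighborhood $N$. If $\tau(E)$ lies in a left translate of $N$, then (\ref{eq:Positive}) gives $I_f(E)\le|NK^{-1}|\,\nu(E)$. By (\ref{eq:Sep}), every bounded member of $\cR_\nu$ is a finite disjoint union of such sets, so it obeys the same bound. Extend $I_f$ to $\cR_\nu$ by taking suprema over bounded subsets. Extremality now yields a constant $c(f)$ with
\begin{equation}\label{eq:If}
I_f=c(f)\,\nu.
\end{equation}

The vector $f=1_B$ has the required form. We have $c(1_B)>0$, because $g\mapsto\langle Q_g1_B,1_B\rangle$ is continuous, nonnegative, and equal to $\|P1_B\|^2$ at $e$. If $V$ is compact and $E\subseteq\tau^{-1}V$ belongs to $\cR_\nu$, then
\[
c(1_B)\nu(E)=\int_{VK^{-1}}\langle1_B,Q_{g^{-1}}1_E\rangle\,dg\le|VK^{-1}|\,\nu(B).
\]
Together with (\ref{eq:Sep}), this shows that the right-hand side of (\ref{eq:over}) is finite. It defines a nonzero Radon measure $\mu$ on $G$, left invariant under the dense subgroup $\tau(\Gamma)$ and hence under $G$. So $\nu$ lies over the left Haar measure $\mu$.

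\subsection{The range of $J$}
For $f=M_\phi1_D$ as above, $\psi\in C_c(G)$, and $z\in\cH$, we have
\begin{equation}\label{eq:Average}
\int_G\langle M_\psi Q_gf,z\rangle\,dg=c(f)\langle J\psi,z\rangle.
\end{equation}
For $z=1_E$ with $E$ bounded, this follows from (\ref{eq:If}) by approximating $1_E\cdot\psi\circ\tau$ uniformly by simple functions supported in $E$. Both sides are continuous in $z$, since $M_\psi Q_gf=M_{\psi\cdot L_g\phi}Q_g1_D$ vanishes for $g$ outside a compact set. So (\ref{eq:Average}) holds for all $z$.

Let $z$ be orthogonal to the range of $J$. By (\ref{eq:Average}) and linearity in $\phi$,
\begin{equation}\label{eq:Kernel}
\int_G\langle M_{k(g,\cdot)}Q_g1_D,z\rangle\,dg=0
\end{equation}
whenever $k(g,x)=\psi(x)\phi(g^{-1}x)$ with $\phi,\psi\in C_c(G)$. The map $(g,x)\mapsto(x,g^{-1}x)$ is a homeomorphism. By Stone--Weierstrass, every $k\in C_c(G\times G)$ is therefore a uniform limit of sums of such functions, all supported in one compact set. Hence (\ref{eq:Kernel}) holds for every $k\in C_c(G\times G)$.

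Take $k(g,x)=\chi(g)\psi(x)$, where $\psi=1$ on $\tau(D)$, and let $\chi$ run through an approximate identity. We obtain $\langle P1_D,z\rangle=0$. As $D$ was an arbitrary bounded member of $\cR_\nu$, $Pz=0$. Thus the range of $J$ is $\cH_\tau$. \qed

\section{Product sets and level sets of convolutions}\label{sec:Level}

The first proof adapts the density point argument of \cite[\S8]{G1} to locally compact groups.

\begin{proof}[Proof of Lemma \ref{lem:Level}]
Let $\mu$ be a left Haar measure. Choose compact sets $S_k\subseteq S$ and $T_k\subseteq T^{-1}$, $k\in\mathbb N$, whose unions are conull in $S$ and $T^{-1}$. Each function $x\mapsto\mu(S_k\cap xT_l)$ is continuous, so $O(S,T)$ is open.

Right translation is continuous in $L^1(\mu)$. So there are compact identity neighborhoods $N_n$ such that, for all $D\in\{S_k,T_k:k\le n\}$, the function
\[
x\mapsto\frac{\mu(x^{-1}D\cap N_n)}{\mu(N_n)}=\frac1{\mu(N_n)}\int_{N_n}1_D(xu)\,d\mu(u)
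\]
is within $2^{-n}$ of $1_D$ in $L^1(\mu)$. For each $D$, these functions converge to $1_D$ almost everywhere. Hence for almost every $a\in S$, the set $a^{-1}S$ fills more than half of $N_n$ for all large $n$. The same is true of $bT^{-1}$ for almost every $b\in T$. For any such $a$ and $b$ we have $\mu(a^{-1}S\cap bT^{-1})>0$, that is, $ab\in O(S,T)$. Inner regularity provides conull $\sigma$-compact sets $\tA,\tB$ of such points.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Main}]
Write $f_A=f_A^\eta$ and $f_B=f_B^\nu$, and fix $E\in\cR_\nu$. The sets $E\setminus FB$ decrease as $F$ grows, so their indicators converge in $L^2(\nu)$ to a vector $w$. Let $h=J^*w$. Then $h\ge0$, since $\langle w,J\phi\rangle\ge0$ for all $0\le\phi\in C_c(G)$.

By Lemma \ref{lem:Ergodic} and (\ref{eq:J}), $1_B=Jf_B+v$ with $v\perp L^2(\nu)_\tau$. For $a\in A$, the set $aB$ is disjoint from $E\setminus FB$ as soon as $a\in F$. Therefore
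\[
0=\langle U_a1_B,w\rangle=\langle L_{\tau(a)}f_B,h\rangle+\langle U_av,w\rangle.
\]
Integrate over $A$ with respect to $\eta$. The last term contributes zero, by (\ref{eq:FS}). The function $g\mapsto\langle L_gf_B,h\rangle$ lies in $C_0(G)$, so (\ref{eq:Density}) and Tonelli's theorem on $G\times G$ give
\[
\int h(x)\int f_A(g)f_B(g^{-1}x)\,d\mu'(g)\,d\mu(x)=0.
\]
The inner integral is positive exactly when $x\in O$. Hence $h=0$ almost everywhere on $O$. The infimum in (i) equals $\langle w,J\phi\rangle=\int h\phi\,d\mu$, so it is zero.

If moreover $\phi\le1$, then (i) gives $\int_E\phi\circ\tau\,d\nu\le\sup_F\nu(FB)$. Taking the supremum over $E$ and then over $\phi$ proves (ii).

For (iii), choose a nonzero $0\le\psi\in C_c(G)$, supported so near $e$ that $L_{\tau(d)}\psi$ is supported in $O$ for each $d\in D$. Choose $E\in\cR_\nu$ with $\int_E\psi\circ\tau\,d\nu>0$. For each $d\in D$, invariance and (i) show that
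\[
\int_{E\setminus d^{-1}FB}\psi\circ\tau\,d\nu=\int_{dE\setminus FB}(L_{\tau(d)}\psi)\circ\tau\,d\nu\longrightarrow0
\]
as $F$ grows. So for some $F$ there is a $t\in E\cap\bigcap_{d\in D}d^{-1}FB$, and then $Dt\subseteq AB$.
\end{proof}

\section{Extending invariant measures}\label{sec:Extend}

The proof of Lemma \ref{lem:Extend} is a relative form of the classical argument that finds an invariant vector by minimizing the norm on a convex set.

\begin{proof}[Proof of Lemma \ref{lem:Extend}]
Let $\lambda$ be a left invariant measure on $\cR$. Let $\cM$ be the set of all extensions of $\lambda$, invariant or not, to measures on the ring of all subsets of members of $\cR$. It is nonempty by the Hahn--Banach theorem for positive functionals. It is convex, and compact in the topology of pointwise convergence. It is closed under the translations $(\gamma m)(D):=m(\gamma^{-1}D)$ and under \emph{splicing}, which forms from $m,m'\in\cM$ and $E\in\cR$ the measure
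\[
D\mapsto m(D\cap E)+m'(D\setminus E).
\]
By Zorn's lemma there is a minimal nonempty compact convex set $\cM_0\subseteq\cM$ closed under translation and splicing.

Fix a representation $\pi$ and a vector $u$. For $m\in\cM_0$ and $E\in\cR$, let $\xi_m(E)$ be the weak integral $\int_E\pi(\gamma)u\,dm(\gamma)$. We claim that $\xi_m$ does not depend on $m$. For any additive $\xi:\cR\to\cH$ with $\|\xi(E)\|$ bounded by a constant multiple of $\lambda(E)$, put
\[
q(\xi,E):=\sup\sum_k\frac{\|\xi(E_k)\|^2}{\lambda(E_k)},
\]
the supremum being over finite partitions of $E$ in $\cR$, with $0/0=0$. The sums are bounded, and they increase under refinement by Cauchy--Schwarz. So $q$ is additive in $E$ and satisfies the parallelogram law in $\xi$.

The function $m\mapsto q(\xi_m,E)$ is convex and lower semicontinuous. Its minimizers in $\cM_0$ thus form a nonempty compact convex set $\cM_E$. For disjoint $E,E'$, splicing shows that $\cM_E\cap\cM_{E'}$ is nonempty, and so by additivity it equals $\cM_{E\cup E'}$. Consequently $\bigcap_E\cM_E$ is nonempty and closed under splicing. It is also closed under translation, because $\xi_{\gamma m}(\gamma E)=\pi(\gamma)\xi_m(E)$. By minimality it equals $\cM_0$, so $q(\xi_m,E)$ is constant on $\cM_0$. The parallelogram law gives $q(\xi_m-\xi_{m'},E)=0$ for all $m,m'\in\cM_0$, proving the claim.

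Fix $m\in\cM_0$. Let $\mathcal F$ consist of the real functions which vanish outside a member of $\cR$ and are uniform limits of finite sums of functions $1_E\phi$, with $E\in\cR$ and $\phi$ a matrix coefficient. Matrix coefficients are closed under sums, products, conjugation, and translation. Hence $\mathcal F$ is a left invariant algebra, and it is a lattice by the Weierstrass theorem. The claim, applied to $m$ and $\gamma m$, shows that integration against $m$ is left invariant on $\mathcal F$.

Let $\cR'$ consist of the sets $D$ such that, for every $\varepsilon>0$, there are $f,f'\in\mathcal F$ with $f\le1_D\le f'$ and $\int(f'-f)\,dm<\varepsilon$. This is a left invariant ring containing $\cR$, and $m$ is left invariant on it. If $\phi$ is a real matrix coefficient and $E\in\cR$, then $E\cap\{\phi>t\}\in\cR'$ at every continuity point of the monotone function $t\mapsto m(E\cap\{\phi>t\})$. So $1_E\phi$ is a uniform limit of $\cR'$-simple functions. Every member of $\cR'$ lies in a member of $\cR$, and therefore $m|_{\cR'}$ is ample.
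\end{proof}

\section{Extreme measures as maximizers}

\begin{lemma}\label{lem:Extreme}
Let $m$ be a left invariant measure and let $C\in\cR_m$ have $m(C)>0$. Let $\cR$ consist of the members of $\cR_m$ covered by finitely many left translates of $C$, and let $f$ be a real $\cR$-simple function. Then there is an extreme left invariant measure $\nu$ on $\cR$ with
\[
\nu(C)=1,\qquad\int f\,d\nu\ge\frac1{m(C)}\int f\,dm.
\]
If $m$ is ample or total, then so is $\nu$.
\end{lemma}

\begin{proof}
Consider the left invariant measures $\nu$ on $\cR$ with $\nu(C)=1$. They satisfy $\nu(E)\le n$ whenever $n$ translates of $C$ cover $E$. So they form a compact convex subset of $\mathbb R^{\cR}$, and this set contains $m/m(C)$. By the Krein--Milman theorem, the continuous linear functional $\nu\mapsto\int f\,d\nu$ attains its maximum at an extreme point $\nu$.

Let $m'\le\nu$ be left invariant, and put $t=m'(C)$. An invariant measure on $\cR$ which vanishes on $C$ is zero, so $m'=t\nu$ if $t\in\{0,1\}$. Otherwise $\nu$ is a proper convex combination of $m'/t$ and $(\nu-m')/(1-t)$, and again $m'=t\nu$. Thus $\nu$ is extreme. Finally, $\cR$ contains every member of $\cR_m$ that lies in a member of $\cR$, so it inherits ampleness and closure under subsets.
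\end{proof}

\end{document}
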